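# Negative edge correlation on the complete graph by resampling at one or two vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang and Zhang proved that edges are pairwise negatively correlated in three uniform random subgraphs of $K_n$: connected spanning subgraphs, forests with $k$ components, and connected spanning subgraphs of excess $k$. Their theorems require $k$ fixed and $n$ sufficiently large. We give short elementary proofs of all three, valid for every $n$ and every $k$. This also answers their two questions about the full parameter range. The proofs use no asymptotics, generating functions or computer calculation.

## 1. Introduction

All graphs are simple. We write $[n]=\{1,\dots,n\}$ and $N=\binom n2$.

**Theorem.** *Let $G$ be chosen uniformly from one of the following families of graphs on $[n]$:*

- **(A)** *all connected graphs;*
- **(B)** *forests with exactly $k$ components, where $2\le k\le n$;*
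- **(C)** *connected graphs with exactly $n+k$ edges, where $0\le k\le N-n$.*

*Then for all distinct edges $e,f$ of $K_n$,*
$$\mathbb P(e,f\in G)\le \mathbb P(e\in G)\,\mathbb P(f\in G).$$

The omitted values, $k=1$ in (B) and $k=-1$ in (C), give the uniform spanning tree, for which the inequality is classical [7, Chapter 4].

### Previous results

Grimmett and Winkler [3] conjectured the analogue of (A) for every host graph. Tang and Zhang [9] proved (A), (B) and (C) for fixed $k$ and sufficiently large $n$, without explicit thresholds:

- For (A) (Part I, Theorem 1.4), they expand disconnection probabilities of $G(n,1/2)$ to second order.
- For (B) (Part II, Theorem 1.1), they expand the Liu–Chow formula for counting forests.
- For (C) (Part III, Theorem 1.1), they apply singularity analysis to Wright's generating functions. The ranges $k=0$, $1\le k\le5$ and $k\ge6$ are treated separately, with computer algebra and a long supplement.

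They ask whether (B) and (C) hold for all admissible $(n,k)$ (Part II, Question 3.4, and Part III, Question 3.1). I know of no other proof of (B) or (C).

Çiçeksiz and Ravichandran [2, Corollary 1.10] proved (A) for every $n$. They obtain it as the limit $q\to0$ of a more general theorem on the random-cluster model. That theorem is proved by expanding a Rayleigh difference in $q$ and comparing classes of configurations through several injections and component-count estimates.

For the uniform measure on all forests of $K_n$, a different model, the inequality is due to Stark [8] for large $n$ and to Gupta [4] for all $n$.

### What is new

Statements (B) and (C) are new in the full range of $(n,k)$. They share one proof, which resamples the edges at two vertices and counts pairs of vertices by distance.

Statement (A) is known, and only its proof is new. Resampling the edges at one vertex gives an exact formula, (7) below, for the covariance of two disjoint edges. Every term in it is negative, because a connected graph on $s$ vertices has at most $s-1$ bridges.

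We do not recover the asymptotic expansions of [9] or the random-cluster theorem of [2].

Three ingredients have precedents, and all are proved here. Identity (2) is a form of the moment identity in [9]. Cao and Fu [1, Section 2] proved the analogue of the lower bound in Lemma 1 for complete bipartite graphs, in the connected case also by deleting two vertices. The decomposition in Section 4 is the one behind Riordan's recurrence for connected graphs [5, Section 1.2]; see also [6].

### Notation

The theorem is immediate for $n\le3$, so assume $n\ge4$. Let $X_e$ be the indicator of $e\in G$. By symmetry, the following do not depend on the edges chosen:
$$p=\mathbb E X_e,\qquad p_1=\mathbb E[X_eX_f]\ \ (e,f\text{ adjacent}),\qquad p_2=\mathbb E[X_eX_f]\ \ (e,f\text{ disjoint}).$$
We prove $p_1\le p_2\le p^2$ in all three cases. Distance in $G$ is denoted by $d$, and is infinite between different components.

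## 2. Resampling at two vertices

**Lemma 1.** *Let $G$ be uniform among the connected graphs on $[n]$ with $m$ edges, or among the forests on $[n]$ with $m$ edges. For distinct vertices $u,v$,*
$$0\le (n-2)(n-3)(p_2-p_1)\le \mathbb P\big(3\le d(u,v)<\infty\big).$$

*Proof.* For $w\notin\{u,v\}$ put $\varepsilon_w=X_{uw}-X_{vw}$, and let
$$Q=\sum_{w<x}\varepsilon_w\varepsilon_x .$$
Each of the $\binom{n-2}2$ terms has mean $2p_1-2p_2$. So the quantity to be bounded is $-\mathbb EQ$.

Let $S=\{w:\varepsilon_w\ne0\}$. Condition on $S$ and on all edges of $G$ other than those joining $S$ to $\{u,v\}$. What remains random is the sign vector $\varepsilon\in\{\pm1\}^S$, which says whether each $w\in S$ is joined to $u$ or to $v$. It is uniform on the *admissible* vectors, those giving a graph in the family.

Both families are defined by prescribing the number of edges and the number of components. Changing $\varepsilon$ changes neither the number of edges of $G$ nor the number of components of $G+uv$. Hence a vector is admissible exactly when its graph agrees with $G$ on whether $u$ and $v$ are connected.

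Call the nonempty intersections of $S$ with the components of $G-u-v$ *blocks*. If $u$ and $v$ are nonadjacent and have no common neighbour, then they are connected exactly when some block contains both signs. There are three cases, and the conditioning determines which one occurs.

*Case 1: $d(u,v)\le2$.* Then $u$ and $v$ are connected for every $\varepsilon$. All vectors are admissible, so $Q$ has conditional mean $0$.

*Case 2: $d(u,v)=\infty$.* Then $G$ is a forest. Two vertices in one block would give a $u$–$v$ path if their signs differed, and a cycle otherwise. So all blocks are singletons, and $u,v$ are disconnected for every $\varepsilon$. Again all vectors are admissible, and $Q$ has conditional mean $0$.

*Case 3: $3\le d(u,v)<\infty$.* Let the blocks have sizes $t_1+1,\dots,t_r+1$, and put $t=\sum t_i\ge1$. The inadmissible vectors are the $2^r$ vectors that are constant on each block. The sum of $Q$ over these is $2^r\sum_i\binom{t_i+1}2$, while its sum over all $2^{r+t}$ vectors is $0$. So the conditional mean of $-Q$ is
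$$\frac{\sum_i\binom{t_i+1}2}{2^t-1}.$$
This lies in $[0,1]$, because $\sum_i\binom{t_i+1}2\le\binom{t+1}2\le 2^t-1$.

Averaging over the conditioning proves the lemma. ∎

Lemma 1 gives $p_1\le p_2$ in (B) and (C). It also gives $p_1\le p_2$ in (A), by conditioning on the number of edges and averaging. It remains to prove $p_2\le p^2$.

## 3. Proof of (B) and (C)

**Lemma 2.** *In any graph on $[n]$, let $L_2$ and $L_3$ count the unordered pairs of vertices at distance exactly $2$ and at finite distance at least $3$, respectively. Then $2L_3\le(n-3)L_2$.*

*Proof.* Given an ordered pair $(x,z)$ with $3\le d(x,z)<\infty$, choose $y$ on a shortest $x$–$z$ path with $d(x,y)=2$. The map $(x,z)\mapsto(\{x,y\},z)$ is injective, since $x$ is the member of $\{x,y\}$ farther from $z$. For a given $\{x,y\}$ there are at most $n-3$ possibilities for $z$, since it cannot be $x$, $y$, or a common neighbour of them. ∎

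Let $G$ be as in (B) or (C), let $m=Np$ be its number of edges, and put
$$\rho=\mathbb P\big(2\le d(u,v)<\infty\big).$$
Lemma 2 says that $(n-1)L_3\le(n-3)(L_2+L_3)$. Taking expectations gives $\mathbb P(3\le d(u,v)<\infty)\le\frac{n-3}{n-1}\rho$. By Lemma 1,
$$(n-2)(p_2-p_1)\le\frac{\rho}{n-1}.\tag{1}$$

Now multiply $\sum_fX_f=Np$ by $X_e$ and take expectations. Since $e$ is adjacent to $2(n-2)$ of the other $N-1$ edges,
$$p+(N-1)p_2-2(n-2)(p_2-p_1)=Np^2.\tag{2}$$
Combining (1) and (2),
$$(N-1)(p^2-p_2)\ \ge\ p(1-p)-\frac{2\rho}{n-1}.\tag{3}$$

**Connected graphs, $m=n+k$ with $k\ge0$.** Here $\rho=1-p$. Since $2/(n-1)=n/N$, the right side of (3) equals
$$(1-p)\,\frac kN\ \ge 0 .$$

**Forests, $m=n-k$ with $k\ge2$.** A path of length at least $2$ in a forest is determined by its two end edges. Hence $N\rho\le\binom m2$, that is, $2\rho\le p(m-1)$. The right side of (3) is therefore at least
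$$p\Big(1-p-\frac{m-1}{n-1}\Big)=p\Big(\frac k{n-1}-p\Big)\ \ge0,$$
because $p<n/N=2/(n-1)$.

Thus $p_2\le p^2$ in both cases, which proves (B) and (C). ∎

## 4. Proof of (A): resampling at one vertex

Let $C_s$ be the number of connected graphs on $[s]$. For $s\ge2$, let $q_s$ be the probability that a given edge belongs to a uniform such graph, and let $\beta_s$ be the probability that it is a bridge of that graph. In particular $p=q_n$.

Adding the edge is a bijection from the connected graphs that lack it to those in which it is a non-bridge edge. So $1-q_s=q_s-\beta_s$. There are at most $s-1$ bridges, so $\beta_s\le2/s$. Hence
$$1\le 2q_s\le 1+\frac2s.\tag{4}$$

Fix disjoint edges $e=ab$ and $f$. Let $B$ be the vertex set of the component of $b$ in $G-a$. Given $B$, the graph $G$ consists of three independent, uniformly chosen pieces:

- a connected graph on $B$;
- a connected graph on $[n]\setminus B$;
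- a nonempty set of edges from $a$ to $B$.

The edge $e$ depends only on the third piece, and $f$ only on the first two. For $1\le j\le n-1$ put
$$w_j=\binom{n-2}{j-1}\frac{C_jC_{n-j}}{C_n},\qquad \psi_j=\mathbb P\big(f\in G\ \big|\ |B|=j\big),\qquad \delta_j=w_j(\psi_j-p).$$
When $|B|=j$, there are $2^j-1$ choices for the third piece, and $2^{j-1}$ of them contain $e$. Therefore
$$0=\mathbb E[X_f-p]=\sum_j(2^j-1)\delta_j,\qquad p_2-p^2=\mathbb E[X_e(X_f-p)]=\sum_j2^{j-1}\delta_j.\tag{5}$$

Write $i=n-j$. Counting the expected number of edges that avoid $a$ and $b$ gives
$$\binom{n-2}2\psi_j=\binom{j-1}2q_j+\binom{i-1}2q_i,\tag{6}$$
where terms with a zero binomial coefficient are omitted. Thus $\psi_j=\psi_{n-j}$, and so $\delta_j=\delta_{n-j}$. By this symmetry and (5),
$$\sum_j\delta_j=\sum_j2^j\delta_j=\sum_j2^{n-j}\delta_j=2(p_2-p^2).$$
Now sum $(2^j-2)(2^{n-j}-2)=2^n-2\cdot2^j-2\cdot2^{n-j}+4$ against $\delta_j$. The product vanishes at $j=1$ and $j=n-1$, so
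$$2^{n+1}(p_2-p^2)=\sum_{j=2}^{n-2}(2^j-2)(2^{n-j}-2)\,w_j\,(\psi_j-p).\tag{7}$$

Every term on the right is negative. Indeed, (4) gives $2\binom{s-1}2q_s\le\binom{s-1}2+(s-2)$ for $s\ge2$. So for $i,j\ge2$, equation (6) yields
$$\begin{aligned}
2\binom{n-2}2\psi_j&\le\binom{j-1}2+\binom{i-1}2+(j-2)+(i-2)\\
&<\binom{j-1}2+\binom{i-1}2+(j-1)(i-1)=\binom{n-2}2 .
\end{aligned}$$
Hence $\psi_j<\frac12\le p$. By (7), $p_2<p^2$. This proves (A) and completes the proof of the theorem. ∎

## 5. Two examples

These are not used in the proofs.

Of the $222$ connected graphs on $[5]$ with five edges, $48$ contain a given adjacent pair of edges, $52$ contain a given disjoint pair, and $24$ have $d(u,v)\ge3$. Since $6(52-48)=24$, the upper bound in Lemma 1 is attained.

Of the $38$ connected graphs on $[4]$, $24$ contain a given edge and $15$ contain a given disjoint pair. So $p_2-p^2=-6/38^2$. This agrees with (7), where $w_2=2/38$ and $\psi_2=0$.
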